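\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Qed}{\hfill$\square$}

\title[Failure of Mordell-Weil for Grothendieck-Witt groups]{The failure of the
Mordell-Weil principle for Grothendieck-Witt groups of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

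\begin{document}

\begin{abstract}
Over $\Q$, and over every field of characteristic different from $2$ which is not algebraic over a finite field, we construct an abelian variety whose Witt ring has infinite image in the Witt ring over the algebraic closure. Thus the finite generation which Bass's conjecture predicts for $K_0$ of varieties over global fields fails for $GW_0$, even modulo all geometrically trivial classes. We also show that unramified cohomology of degree $4$ of a smooth affine variety over a number field can have infinite geometric image.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Witt ring $W(X)$ of a scheme $X$ classifies vector bundles with a non-singular symmetric bilinear form up to metabolic ones \cite{Kne}. It is the quotient of the Grothendieck-Witt ring $GW_0(X)$ by the hyperbolic classes. For a variety $X$ over a number field $k$, these groups are usually not finitely generated for a simple reason: a form can be twisted by a Galois cocycle, for instance multiplied by a scalar. Twisting is invisible over a separable closure $\bar k$. So we write $\bar X=X\times_k\bar k$ and consider the {\em geometric image}
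$$W^{\geo}(X)=\operatorname{im}\left(W(X)\to W(\bar X)\right).$$

One might expect $W^{\geo}(X)$ to be finite whenever $X$ is smooth and projective over a finitely generated field of characteristic different from $2$. Over $\bar k$, the rank modulo $2$, the discriminant and the Clifford invariant take only finitely many values. The underlying bundles are governed by $K_0(X)$, and Bass's conjecture predicts that this group is finitely generated, in generalization of the Mordell-Weil theorem; see \cite{Kah}. However, this prediction uses that $K_0$ of a regular model surjects onto $K_0(X)$. For $GW_0$, restriction to an open subscheme need not be surjective, as Schlichting points out in \cite[\S10]{Sch}. We prove that the expectation is false.

\subsection{Theorem}\label{thm:main}
{\it Let $k$ be a field of characteristic different from $2$ which is not algebraic over a finite field, for instance $k=\Q$. Then there is an abelian variety $A$ over $k$ such that $W^{\geo}(A)$ is infinite. In particular, the image of
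$$GW_0(A)\longrightarrow GW_0(\bar A)$$
is not finitely generated.}
\vspace{1ex}

The last assertion follows from the first because $W(\bar A)$ is killed by $2$. By Weil restriction and extension of scalars (lemma \ref{lem:fields}), theorem \ref{thm:main} is a consequence of the next two theorems, which are proved in \S\ref{sec:examples}.

\subsection{Theorem \rm (Number fields)}\label{thm:nf}
{\it
\begin{itemize}
\item[(a)] Let $E$ be an elliptic curve over $\Q$ of conductor $49$ with $j(E)=-3375$, and let $k=\Q(E[4])$. Then $W^{\geo}(E_k^6)$ is infinite.
\item[(b)] Let $E$ be an elliptic curve over $\Q$ with good ordinary reduction at $2$, without complex multiplication and without a rational point of order $2$. Let $k=\Q(E[8])$. Then there is an isogeny $E_k\to E'$ of degree at most $2$ such that $W^{\geo}(E'^6)$ is infinite.
\end{itemize}}

\subsection{Theorem \rm (Function fields)}\label{thm:ff}
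{\it Let $k=\F_q(t)$ with $q\equiv 1 \bmod 4$. Let $E_1$ and $E_2$ be the elliptic curves over $k$ with affine equations
$$(1-u^2)(1-v^2)=t\qquad\text{and}\qquad (1-u^2)(1-v^2)=-t.$$
Then $W^{\geo}(E_1^3\times E_2^3)$ is infinite.}
\vspace{1ex}

The Witt classes in these theorems vanish at the generic point. In \S\ref{sec:unram} we deduce from their construction a result about classes which do not.

\subsection{Theorem \rm (Unramified cohomology)}\label{thm:unram}
{\it There is a smooth affine geometrically integral variety $Y$ over a number field such that the map
$$H^4_{\rm nr}(Y,\Z/2)\longrightarrow H^4_{\rm nr}(\bar Y,\Z/2)$$
has infinite image.}
\vspace{1ex}

Over the complex numbers, infinite Witt groups are known. Parimala \cite{Par} related the finiteness of the Witt group of a threefold to that of $CH^2/2$, and Totaro \cite{Tot} showed that both groups are infinite for a very general abelian threefold. The first infinite Chow groups modulo a prime over an algebraically closed field are due to Schoen \cite{Scho}. Further examples are in \cite{Dia}, \cite{Sca}, and, for higher Chow groups, in \cite{AZ}. Rosenschon and Srinivas \cite{RS} have examples over $p$-adic fields. These constructions use cycles whose fields of definition keep growing, and the basic tool for telling the cycles apart is the Galois action on them. That tool is not available for classes which are all defined over one finitely generated field.

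We proceed as follows. We exhibit a family of abelian fourfolds $E_1^2\times E_2^2$ whose total space has finite Gersten-Witt cohomology (\S\ref{sec:family}). Hecke correspondences, or graphs of Frobenius, give infinitely many oriented cycles on the total space (\S\ref{sec:corr}). By finiteness, infinitely many of them are cohomologous, and each such relation restricts to a Witt class on a fixed fibre. We tell these classes apart by their residues at places of good reduction (\S\S\ref{sec:residues}--\ref{sec:construction}).

Two of the ideas are borrowed. Flach \cite{Fla} and Mildenhall \cite{Mil} used Hecke correspondences to construct elements of $K_1(E\times E)$ whose residues are graphs of Frobenius. Bloch and Esnault \cite{BE} proved that certain cycles survive modulo a prime over $\bar k$ by comparing a Galois cocycle with the coniveau filtration, which they bounded by means of ordinary reduction. Lemmas \ref{lem:BE} and \ref{lem:ordinary} are versions of their arguments.

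We do not settle Bass's conjecture, nor its hermitian analog for regular schemes of finite type over $\Z$. Our classes ramify at more and more places, and this is how they are detected. Over a finite field of odd characteristic, the motivic form of Bass's conjecture implies that smooth varieties have finite Witt groups; compare \cite{Jac}. So some hypothesis on $k$ in theorem \ref{thm:main} should be necessary.

\subsection*{Prerequisites}
We use the Milnor conjectures \cite{Voe}, \cite{OVV}, Bloch-Ogus theory \cite{BO}, absolute purity \cite{Fuj}, and the integral theory of modular curves \cite{DR}, \cite{KM}. The facts we need about Witt groups are stated in \S\ref{sec:gersten}.

\section{Gersten-Witt complexes}\label{sec:gersten}

In this section we prove a finiteness result for Gersten-Witt complexes (lemma \ref{lem:finite}), and we reduce the construction of Witt classes to a question in sheaf cohomology (lemma \ref{lem:toWitt}).

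\subsection{Notation}
On all schemes, $2$ is invertible, except for a special fibre in lemma \ref{lem:ordinary} and its applications. We write $H^n(Y)$ for \'etale cohomology with coefficients in $\Z/2$. The letter $R$ denotes either $\Z[\frac12,\sqrt{-1}]$ or a finite field $\F_q$ with $q\equiv1\bmod 4$, and $F$ is its field of fractions. The residue fields of a scheme of finite type over $R$ have bounded $2$-cohomological dimension.

\subsection{The complexes}\label{subsec:complexes}
For a scheme $Y$ of finite type over $R$ or over a field, residues and transfers make
$$C(Y)=\bigoplus_{y\in Y}H^*(\kappa(y))$$
into a complex \cite{Kat}, \cite{Ros}. Let $Y$ be regular. Then $C(Y)$ is the sum of complexes $C^*(Y,H^j)$ with $C^p(Y,H^j)=\bigoplus_{y\in Y^{(p)}}H^{j-p}(\kappa(y))$. By absolute purity, these are the rows of the coniveau spectral sequence for $H^*(Y)$; see \cite{JSS} for the differentials. Let $C^*(Y,W)$ be the Gersten-Witt complex of \cite{BW}. We use the following facts.
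\begin{itemize}
\item[(a)] The groups $C^p(Y,I^j)=\bigoplus_{y\in Y^{(p)}}I^{j-p}(\kappa(y))$, with the usual twists by determinants of normal spaces, form subcomplexes of $C^*(Y,W)$. Here $I$ is the fundamental ideal, and $I^n=W$ for $n\le0$. The quotient $C^*(Y,I^j)/C^*(Y,I^{j+1})$ is $C^*(Y,H^j)$. See \cite{Gil}, \cite{Fas}, \cite{OVV}.
\item[(b)] Let $g:Z\to Y$ be a finite morphism of regular integral schemes whose image has codimension $c$. A trivialization of the relative dualizing sheaf of $g$ defines a transfer map of complexes $C^*(Z,W)\to C^{*+c}(Y,W)$ \cite{Gil}. If $g$ is birational onto its image, then the transfer of $\langle1\rangle$ is a cocycle in $C^c(Y,W)=C^c(Y,I^c)$ which lifts the cycle $[g(Z)]\in C^c(Y,H^c)$.
\item[(c)] Let $Y$ be smooth over a field. Then the complexes compute the Zariski cohomology of sheaves $\W$, $\I^j$ and $\HH^j=\I^j/\I^{j+1}$, where $\HH^j$ is the sheaf associated with $H^j$. These sheaves are contravariant for morphisms of smooth schemes and for extension of the base field. See \cite{BO}, \cite{Fas}, \cite{Mor}.
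\end{itemize}

\subsection{Definition}
The class of {\em linear} schemes is the smallest class of schemes of finite type over $R$ which contains $\emptyset$ and all $\Aff^n_R$, and has the following property: if $Z\subset Y$ is closed and two of $Z$, $Y$, $Y-Z$ are in the class, then so is the third. Compare \cite[\S14]{Jan}. Split tori are linear, and induction on each factor shows that a product over $R$ of linear schemes is linear.

\subsection{Lemma}\label{lem:finite}
{\it Let $Y$ be a regular linear scheme. Then every complex $C^*(Y,I^j)$ has finite cohomology.}

\subsection*{\it Proof}
We first show that $C(Y)$ has finite total homology for every linear $Y$. For $Y=\Spec\F_q$ this is clear. For $Y=\Spec\Z[\frac12,\sqrt{-1}]$ it follows from the unit theorem, the finiteness of the class number and the description of the Brauer group of a number field. The homology of $C(Y)$ does not change when $Y$ is replaced by $Y\times\Aff^1$. Indeed, the proof of \cite[8.6]{Ros}, which filters by the points of $Y$ and applies the exact sequence for the affine line over each residue field, does not need a base field. Finally, for $Z\subset Y$ closed there is an exact sequence $0\to C(Z)\to C(Y)\to C(Y-Z)\to0$.

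By the bound on cohomological dimension, the Milnor conjecture and the Arason-Pfister theorem, $C^*(Y,I^j)=0$ for large $j$. The lemma follows from \ref{subsec:complexes} (a) by descending induction on $j$. \Qed

\subsection{Lemma}\label{lem:toWitt}
{\it Let $X$ be a smooth projective fourfold over a field $k$ such that the map $H^2(X,\I^3)\to H^2(\bar X,\HH^3)$ has infinite image. Then $W^{\geo}(X\times A)$ is infinite for every abelian surface $A$ over $k$.}

\subsection*{\it Proof}
The image of $H^2(X,\I^3)$ in $H^2(\bar X,\I^3)$ is infinite. The kernel of $H^2(\bar X,\I^3)\to H^2(\bar X,\W)$ is a quotient of $H^1(\bar X,\W/\I^3)$. This group is finite, since the Bloch-Ogus spectral sequence embeds $H^1(\bar X,\HH^j)$ into $H^{j+1}(\bar X)$ for $j\le2$. Hence $H^2(X,\W)\to H^2(\bar X,\W)$ has infinite image.

In dimension $4$, the Gersten-Witt spectral sequence \cite{BW} identifies $H^2(X,\W)$ with the shifted Witt group $W^2(X)$, compatibly with field extensions. Trivialize the canonical bundle of $A$. Push-forward along the zero section gives a map
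$$W^2(X)\longrightarrow W^4(X\times A)=W(X\times A);$$
see \cite{Bal} for the equality. It commutes with field extensions, and push-forward along the projection is a retraction, over $k$ and over $\bar k$ \cite{CH}. \Qed

\subsection{Lemma}\label{lem:fields}
{\it Let $A$ be an abelian variety over $k$ with $W^{\geo}(A)$ infinite.
\begin{itemize}
\item[(a)] For every field extension $L/k$, the group $W^{\geo}(A_L)$ is infinite.
\item[(b)] If $k/k_0$ is a finite Galois extension and $A_0$ is the Weil restriction of $A$ to $k_0$, then $W^{\geo}(A_0)$ is infinite.
\end{itemize}}

\subsection*{\it Proof}
For (a), it suffices to show that $W(\bar A)\to W(A_{\bar L})$ is injective. An element of the kernel vanishes over a finitely generated $\bar k$-subalgebra of $\bar L$, hence over a finite extension of $\bar k$. Such an extension is a tower of simple extensions of odd degree. For each step there is a Scharlau transfer sending $\langle1\rangle$ to $\langle1\rangle$, and the projection formula gives injectivity.

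For (b), let $p:A_{0,k}\to A$ be the projection, and send $w\in W(A)$ to the trace transfer of $p^*w$ along $A_{0,k}\to A_0$. Over $\bar k$, the variety $A_0$ is the product of the conjugates of $A$, and this class is the sum of the pull-backs of the conjugates of $w$. Its restriction to the factor $\bar A$ differs from the image of $w$ by an element of $W(\bar k)=\Z/2$. \Qed

\section{A linear family of abelian fourfolds}\label{sec:family}

In this section we show that the fibre square of the universal elliptic curve with a point of order $4$ is linear.

\subsection{The universal curve}\label{subsec:curve}
Let $B=\Spec R[t,\frac1{t(1-t)}]$, and let $\E\subset\PP^1\times\PP^1\times B$ be the closure of the affine curve
$$\E^\circ:\quad (1-u^2)(1-v^2)=t.$$
This is a form of the Edwards family. It is smooth of bidegree $(2,2)$ over $B$, and $\E-\E^\circ$ consists of the four disjoint sections $(\pm1,\infty)$ and $(\infty,\pm1)$. We take $(1,\infty)$ as origin. The automorphism $(u,v)\mapsto(v,-u)$ has order $4$, and neither it nor its square has a fixed point. So it is the translation by a section $P$ which has order $4$ in every fibre, and $2P=(-1,\infty)$. The inverse is given by $v\mapsto-v$. Hence the other two points of order $2$ are $(\pm\sqrt{1-t},0)$.

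With $d=1-t$, the map $u$ is a double cover branched at $\pm1$ and $\pm\sqrt d$, so that
$$j(\E)=\frac{16\,(1+14d+d^2)^3}{d\,(1-d)^4}.$$
Thus $B$ is finite of degree $6$ over the $j$-line. The same is true for the fine moduli scheme $Y_1(4)$ over $R$, which is normal and connected. Therefore $(\E,P)$ identifies $B$ with $Y_1(4)$.

We put
$$S=\E\times_B\E,\qquad T=B\times_RB,\qquad \X=S\times_RS.$$
Then $\X=\E_1^2\times_T\E_2^2$, where $\E_1$ and $\E_2$ are the two pull-backs of $\E$ to $T$. Since $\operatorname{Pic}(B)=0$, the curve $\E$ has a nowhere vanishing invariant differential $\theta$, and the canonical bundle of $\X$ over $R$ is trivial.

\subsection{Proposition}\label{prop:linear}
{\it The schemes $S$ and $\X$ are linear. In particular, the complex $C^*(\X,I^3)$ has finite cohomology.}

\subsection*{\it Proof}
Let $V=\Aff^1-\{\pm1\}$, and let $N\subset V^2$ be the curve $(1-u^2)(1-v^2)=1$. Away from the origin, $N$ is given by $u^{-2}+v^{-2}=1$, and the function $u^{-1}+\sqrt{-1}\,v^{-1}$ identifies it with $\Gm-\mu_4$. So $N$ and $\E^\circ=V^2-N$ are linear. The complement of $\E^\circ\times_B\E^\circ$ in $S$ is stratified by copies of $\E^\circ$ and $B$. Moreover, $\E^\circ\times_B\E^\circ=Q-(N\times N)$, where $Q\subset V^4$ is defined by
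$$(1-u_1^2)(1-v_1^2)=(1-u_2^2)(1-v_2^2).$$
It remains to show that $Q$ is linear.

The functions
$$\alpha=\frac{1-u_1}{1-u_2},\qquad\beta=\frac{1+u_1}{1+u_2}$$
identify the complement of the diagonal in $V^2$ with
$$M=\{(\alpha,\beta)\in\Gm^2\mid \alpha\ne1,\ \beta\ne1,\ \alpha\ne\beta\}.$$
The inverse is $u_2=(2-\alpha-\beta)/(\beta-\alpha)$, $u_1=1-\alpha(1-u_2)$. Define $\gamma,\delta$ from $v_1,v_2$ in the same way. Then $Q$ has the equation $\alpha\beta\gamma\delta=1$.

The part of $Q$ where $u_1=u_2$ and $v_1=v_2$ is $V^2$. The two parts where exactly one of these equations holds are isomorphic to $V\times(\Gm-\{\pm1\})$. The rest is $G\cap(M\times M)$, where $G\subset\Gm^4$ is the kernel of $\alpha\beta\gamma\delta$. Now $M$ is the complement in $\Gm^2$ of three subtori, any two of which meet in the trivial group. Let each of $H,H'$ be $\Gm^2$, one of these subtori, or the trivial group. The character $\alpha\beta\gamma\delta$ of $H\times H'$ is trivial, primitive, or the square of a primitive character. So $G\cap(H\times H')$ is a split torus or a disjoint union of two split tori. Removing these subschemes, first in one factor and then in the other, shows that $G\cap(M\times M)$ is linear.

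The last assertion is lemma \ref{lem:finite}. \Qed

\section{Hecke and Frobenius correspondences}\label{sec:corr}

In this section we construct infinitely many cocycles in $C^3(\X,I^3)$.

\subsection{Definition}\label{dfn:corr}
An {\em oriented correspondence} consists of
\begin{itemize}
\item[(a)] a regular integral scheme $D$, flat over $R$, with a trivialization of its dualizing sheaf $\omega_{D/R}$,
\item[(b)] a finite morphism $D\to T$ which is birational onto a divisor, and
\item[(c)] an isogeny $\ffi:\E_{1,D}\to\E_{2,D}$.
\end{itemize}
The morphism
$$\E_{1,D}\times_D\E_{1,D}\longrightarrow\X:\ (x,y)\mapsto(x,y,\ffi x,\ffi y)$$
is finite and birational onto a closed subscheme $Z_D$ of codimension $3$. Its source is regular, and its dualizing sheaf is trivial by (a) and \ref{subsec:curve}. So \ref{subsec:complexes} (b) provides a cocycle
$$z_D\in C^3(\X,I^3)$$
which lifts the cycle $[Z_D]$.

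\subsection{Frobenius correspondences}\label{subsec:frob}
Let $R=\F_q$ and $n\ge1$. The closed immersion $B\to T:t\mapsto(t,t^{q^n})$, the form $dt$ and the isogeny $(u,v)\mapsto(u^{q^n},v^{q^n})$ define an oriented correspondence $\Phi_n$.

\subsection{Hecke correspondences}\label{subsec:hecke}
Let $R=\Z[\frac12,\sqrt{-1}]$, and let $\ell$ be an odd prime. Let $D_\ell\to T$ be the scheme of isogenies $\ffi:\E_1\to\E_2$ of degree $\ell$ with $\ffi(P_1)=P_2$. It is the modular curve of level $\Gamma_1(4)\cap\Gamma_0(\ell)$ over $R$. We recall its structure from \cite{DR}, \cite{KM}.

The scheme $D_\ell$ is regular and integral. Both projections to $B$ are finite and flat, and they are \'etale away from $\ell$. A fibre of $D_\ell$ in characteristic $\ell$ is reduced and has two components. On the first, $\ffi$ is inseparable and the first projection is an isomorphism. On the second, the dual isogeny $\hat\ffi$ is inseparable and the second projection is an isomorphism.

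The map $D_\ell\to T$ is birational onto its image. Indeed, at the generic point the two curves determine $\ffi$ up to sign, and the condition $\ffi(P_1)=P_2$ fixes the sign.

\subsection{Lemma}
{\it The sheaf $\omega_{D_\ell/R}$ is trivial. Thus $D_\ell$ is an oriented correspondence.}

\subsection*{\it Proof}
The scheme $D_\ell$ is smooth over $R$ in codimension one. So it suffices to find a rational $1$-form which generates $\Omega^1_{D_\ell/R}$ at all points of codimension one. Write $\ffi^*\theta_2=c\,\theta_1$ and $\hat\ffi^*\theta_1=c'\theta_2$, so that $cc'=\ell$. The Kodaira-Spencer isomorphism for $Y_1(4)$ sends $\theta^2$ to a generator $\xi$ of $\Omega^1_{B/R}$. Its compatibility with isogenies says that the two pull-backs of $\xi$ to $D_\ell$ satisfy $\ell\,\xi_2=c^2\xi_1$. Hence
$$\xi_1/c'=\xi_2/c.$$
Away from $\ell$, and at the generic point of a first component, $c'$ is a unit and $\xi_1$ is a generator. At the generic point of a second component, $c$ is a unit and $\xi_2$ is a generator. \Qed

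\section{Residues and coniveau}\label{sec:residues}

In this section we give a criterion for a class in $H^2(X,\HH^3)$ to survive over the separable closure (lemma \ref{lem:BE}). We then prove the two bounds on the coniveau filtration which make the criterion useful.

\subsection{The cycle map}\label{subsec:cycle}
Let $Y$ be smooth over a field, and let $\pi$ be the map from its \'etale site to its Zariski site. Since $H^p(Y,\HH^j)=0$ for $p>j$, we have
$$H^2(Y,\HH^3)=H^5(Y,\tau_{\le3}R\pi_*\Z/2).$$
This gives a natural map $\cl:H^2(Y,\HH^3)\to H^5(Y)$. It is the edge map of the Bloch-Ogus spectral sequence, that is, of the coniveau spectral sequence, and it fits into an exact sequence
\begin{equation}\label{eqn:BO}
H^4(Y)\longrightarrow H^0(Y,\HH^4)\stackrel{d_2}{\longrightarrow}H^2(Y,\HH^3)\stackrel{\cl}{\longrightarrow}H^5(Y).
\end{equation}
Write $N^1H^4(Y)$ for the group of classes which vanish at the generic points. It contains the image of $H^4(Y,\tau_{\le3}R\pi_*\Z/2)$.

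\subsection{Lemma}\label{lem:BE}
{\it Let $O$ be a strictly henselian discrete valuation ring with fraction field $K$ and residue field $\kappa$. Let $Y$ be smooth and proper over $O$, and identify
$$H^*(Y_\kappa)=H^*(Y)=H^*(Y_{\bar K}).$$
Let $x\in H^2(Y_K,\HH^3)$, and let $\rho\in H^4(Y_\kappa)$ be the residue of $\cl(x)$. If $x$ vanishes in $H^2(Y_{\bar K},\HH^3)$, then $\rho\in N^1H^4(Y_{\bar K})$.}

\subsection*{\it Proof}
Let $\varpi$ be a uniformizer. The class $\cl(x)-(\varpi)\cup\rho$ has no residue, so it comes from $H^5(Y)$. It vanishes over $\bar K$, so it is zero.

Choose a finite Galois extension $K'/K$, with group $G$, which contains $\sqrt\varpi$ and over which $x$ vanishes. The two functors
$$U\mapsto R\Gamma(U,\tau_{\le3}R\pi_*\Z/2),\qquad U\mapsto R\Gamma(U,R\pi_*\Z/2)$$
and the map between them can be represented by presheaves of complexes. For either presheaf $\mathcal C$ there is a natural map $\mathcal C(Y_K)\to R\Gamma(G,\mathcal C(Y_{K'}))$. The spectral sequence of its target yields a homomorphism
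$$\ker\left(H^5\mathcal C(Y_K)\to H^5\mathcal C(Y_{K'})\right)\longrightarrow H^1(G,H^4\mathcal C(Y_{K'}))$$
which is natural in $\mathcal C$. For the second presheaf, this is the map from the Hochschild-Serre spectral sequence. It sends $(\varpi)\cup\rho$ to the class of the cocycle $\sigma\mapsto\chi(\sigma)\rho$, where $\chi\ne0$ is the quadratic character of $\sqrt\varpi$.

Since $(\varpi)\cup\rho=\cl(x)$, this cocycle is cohomologous to one with values in $N^1H^4(Y_{K'})$. Map both cocycles to $H^4(Y_{\bar K})$. The Galois action on this group is trivial, so they become equal. Hence $\rho\in N^1H^4(Y_{\bar K})$. \Qed

\subsection{Detecting pairs}\label{subsec:detect}
For an elliptic curve $E$ over $k$, write $E[2]$ for its $2$-torsion over $\bar k$, and $\langle\ ,\ \rangle$ for the Weil pairing with values in $\Z/2$. We have $H^1(\bar E)=\Hom(E[2],\Z/2)$. For $a\in E[2]$, the character $\langle-,a\rangle$ is generically the square class of a function $f_a$ with divisor $2(a)-2(0)$.

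Let $X=E_1^2\times E_2^2$. A pair $e=(e_1,e_2)\in E_1[2]\times E_2[2]$ defines a linear form $\lambda_e:H^4(\bar X)\to\Z/2$. On the K\"unneth component of type $(1,1,1,1)$ it is
$$\lambda_e(\chi_1\times\chi_2\times\chi_3\times\chi_4)=\chi_1(e_1)\,\chi_2(e_1)\,\chi_3(e_2)\,\chi_4(e_2),$$
and on the other components it is zero. The other components involve the class of a point on some factor, so they lie in $N^1H^4(\bar X)$. We call $e$ a {\em detecting pair} if $\lambda_e$ vanishes on all of $N^1H^4(\bar X)$. The set of detecting pairs is stable under $\Gal(\bar k/k)$. Since $H^4(\bar k(X))=K_4^M(\bar k(X))/2$ by \cite{Voe}, a pair is detecting as soon as $\lambda_e$ is computed by a homomorphism on $K^M_4(\bar k(X))/2$.

Let $\ffi:\bar E_1\to\bar E_2$ be an isogeny. Its graph is the pull-back of the diagonal under $\ffi\times1$. So the $(1,1)$-component of the class of the graph is the bilinear form $\langle\ffi(-),-\rangle$. For the subvariety $\Gamma_\ffi^2=\{(x,y,\ffi x,\ffi y)\}$ of $\bar X$, we obtain
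\begin{equation}\label{eqn:graph}
\lambda_e([\Gamma_\ffi^2])=\langle\ffi e_1,e_2\rangle^2=\langle\ffi e_1,e_2\rangle.
\end{equation}

\subsection{Lemma}\label{lem:ordinary}
{\it Let $E$ be an elliptic curve over a number field $k$ with good ordinary reduction at a place of $\bar k$ above $2$. Let $e$ be the non-zero point of $E[2]$ which reduces to zero at this place. Then $(e,e)$ is a detecting pair for $X=E^4$.}

\subsection*{\it Proof}
Write $\tilde E$ and $\tilde X$ for the reductions. The special fibre defines a valuation of $\bar k(X)$ with the same value group as $\bar k$. For $f\in\bar k(X)^\times$, choose a constant multiple of $f$ which is a unit, and let $\tilde f$ be its reduction. Then $f\mapsto\dlog\tilde f$ is a well-defined homomorphism to the $1$-forms of the function field of $\tilde X$.

The images of $f$ and $1-f$ have wedge product zero. This is clear if both are units. Otherwise, one of the images is zero or the two are equal. We obtain a homomorphism
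$$K_4^M(\bar k(X))/2\longrightarrow\Omega^4_{\bar\F_2(\tilde X)}.$$

The function $\tilde f_a$ has divisor $2(\tilde a)-2(0)$. For $a=e$ it is constant. For $a\ne0,e$ it is not a square, since $(\tilde a)-(0)$ is not principal, and so $\dlog\tilde f_a\ne0$. Thus there is a non-zero $1$-form $\vartheta$ on $\tilde E$ such that every $\chi\in H^1(\bar E)$ is sent to $\chi(e)\vartheta$. Consequently, a class $\rho\in H^4(\bar X)$ is sent to $\lambda_{(e,e)}(\rho)\,\vartheta_1\wedge\vartheta_2\wedge\vartheta_3\wedge\vartheta_4$. \Qed

\subsection{Lemma}\label{lem:degenerate}
{\it Let $E_1,E_2$ be the curves of theorem \ref{thm:ff}, with their points $P_1,P_2$ of order $4$. Then each of the four pairs $(e_1,e_2)$ with $e_i\notin\{0,2P_i\}$ is detecting.}

\subsection*{\it Proof}
Let $\nu$ be a valuation of $\bar k$ with $\nu(t)>0$. Its value group $\Lambda$ is $2$-divisible. Let $(u_j,v_j)$, $j=1,\dots,4$, be the coordinates on the factors of $X$. Extend $\nu$ to $\bar k(u_1,\dots,u_4)$, with lexicographically ordered value group $\Lambda\oplus\Z^4$, by letting $\nu(1-u_j)$ be the $j$-th basis vector $\eps_j$ of $\Z^4$. Then $1+u_j$ is a unit, and $v_j^2=1\mp t/(1-u_j^2)$ reduces to $1$. By Hensel's lemma, $\nu$ extends to $\bar k(X)$ with the same value group and with all $v_j$ reducing to $1$. We always have $\nu(f)\wedge\nu(1-f)=0$. So $\nu$ defines a homomorphism
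$$K_4^M(\bar k(X))/2\longrightarrow{\textstyle\bigwedge^4}(\Z/2)^4=\Z/2.$$

On $H^1$ of the $j$-th factor, $\nu$ modulo $2$ has the form $\chi\mapsto\chi(e_i)\eps_j$. Here $e_i$ is a point of $E_i[2]$, the same for both copies of $E_i$. So the homomorphism computes $\lambda_{(e_1,e_2)}$, and this pair is detecting. The function $f_{2P_i}=(1+u)/(1-u)$ has odd value, so $e_i\notin\{0,2P_i\}$.

Finally, $1-t$ and $1+t$ are independent modulo squares in $k$. By \ref{subsec:curve}, the Galois group permutes the four pairs transitively. \Qed

\section{Construction of the classes}\label{sec:construction}

In this section we combine the results of \S\S\ref{sec:family}--\ref{sec:residues}.

\subsection{Context for theorem \ref{thm:criterion}}\label{subsec:context}
Let $k$ be a global field containing $R$, let $b\in T(k)$, and let $X=\X_b=E_1^2\times E_2^2$. A non-archimedean place $\pp$ of $\bar k$ determines a strict henselization $O_\pp\subset\bar k$ of a discrete valuation ring of $k$. We only consider places with $b\in T(O_\pp)$. This excludes finitely many places of $k$.

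Let $D$ be an oriented correspondence. We say that $D$ {\em misses} $\pp$ if $D\times_T\Spec O_\pp$ is empty. We say that $D$ is {\em transversal at} $\pp$ if $D\times_T\Spec O_\pp$ is the reduced closed point of $\Spec O_\pp$. In the latter case, $\ffi$ specializes to an isogeny $\ffi_\pp$ between the reductions of $E_1$ and $E_2$, and hence induces a map $E_1[2]\to E_2[2]$.

If $D$ is transversal at some place, then $b$ is not in the image of $D$. So there is a function $f$ on $T$ which vanishes on that image and has $f(b)\ne0$. Then $D$ misses all $\pp$ at which $f(b)$ is a unit, that is, all except those above finitely many places of $k$.

\subsection{Theorem}\label{thm:criterion}
{\it In the situation of \ref{subsec:context}, let $D_1,D_2,\dots$ be oriented correspondences, and let $\pp_1,\pp_2,\dots$ lie above pairwise distinct places of $k$. Assume that for every $i$,
\begin{itemize}
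\item[(a)] $D_i$ is transversal at $\pp_i$, and
\item[(b)] its isogeny satisfies $\langle\ffi_{\pp_i}e_1,e_2\rangle\ne0$ for some detecting pair $(e_1,e_2)$.
\end{itemize}
Then the map $H^2(X,\I^3)\to H^2(\bar X,\HH^3)$ has infinite image, and $W^{\geo}(E_1^3\times E_2^3)$ is infinite.}

\subsection*{\it Proof}
The second assertion follows from the first by lemma \ref{lem:toWitt}. Write $Z_i$ and $z_i$ for the subscheme and the cocycle associated with $D_i$ in \ref{dfn:corr}. By proposition \ref{prop:linear}, we can pass to a subsequence for which all $z_i$ are cohomologous. By \ref{subsec:context}, we can pass to a further subsequence such that $D_i$ misses $\pp_j$ whenever $i<j$. Choose cochains
$$c_i\in C^2(\X,I^3)\quad\text{with}\quad dc_i=z_i-z_1.$$
On the complement of $Z_1\cup Z_i$ in the smooth $F$-scheme $\X_F$, the cochain $c_i$ is a cocycle. The morphism $X\to\X_F$ lands in this complement. By \ref{subsec:complexes} (c), pull-back gives a class $w_i\in H^2(X,\I^3)$. Let $x_i$ be its image in $H^2(X,\HH^3)$.

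Fix $i<j$. Write $O=O_{\pp_j}$, with fraction field $K$ and residue field $\kappa$, and let $\ffi$ be the isogeny over $\kappa$ given by $D_j$. Let $X_O$ be the pull-back of $\X$ along $b\in T(O)$. We will show:
\begin{itemize}
\item[(\dag)] The class $\cl(x_j-x_i)\in H^5(X_K)$ has residue $[\Gamma_\ffi^2]\in H^4(X_\kappa)$.
\end{itemize}
By (\ref{eqn:graph}) and (b), this residue is not in $N^1H^4(\bar X)$. Since $\bar K=\bar k$, lemma \ref{lem:BE} then shows that $x_i$ and $x_j$ have different images in $H^2(\bar X,\HH^3)$. So (\dag) implies the theorem.

To prove (\dag), let $c\in C^2(\X,H^3)$ be the image of $c_j-c_i$. Then $dc=[Z_j]+[Z_i]$. Put $Z=Z_i\cup Z_j$. By the construction of the coniveau spectral sequence, there are closed subsets $Z\subset Z'\subset Y\subset\X$, with $Y$ of codimension at least $2$ and $Z'$ of codimension at least $3$, such that $c$ is represented by an element of $H^5_{Y-Z'}(\X-Z')$. By purity, $H^6_{Z'}(\X)$ is the group of cycles modulo $2$ of codimension $3$ which are supported on $Z'$. The boundary of our element in this group is $dc$. Since $dc$ is supported on $Z$, the element extends over $\X-Z$. Forgetting supports, we obtain
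$$y\in H^5(\X-Z)\quad\text{with boundary}\quad[Z_j]+[Z_i]\in H^6_Z(\X).$$
Over $F$, the class $y$ is the image of $c$ under the edge map $\cl$. Hence $y$ pulls back to $\cl(x_j-x_i)$ on $X$.

Now pull back along $h:X_O\to\X$. The preimage of $Z_i$ is empty, because $D_i$ misses $\pp_j$. To treat $Z_j$, let $T'$ be the strict henselization of $T$ at the image of $\Spec\kappa$. Then $h$ factors through $\X\times_TT'$. By transversality, the finite morphism $D_j\times_TT'\to T'$ has closed fibre $\Spec\kappa$. By Nakayama's lemma, it is a closed immersion. So $Z_j\times_TT'$ is a regular closed subscheme of codimension $3$. Again by transversality, its scheme-theoretic preimage in $X_O$ is $\Gamma^2_\ffi\subset X_\kappa$, which is also regular of codimension $3$.

Therefore $h^*[Z_j]=[\Gamma_\ffi^2]$. Thus the boundary of $h^*y$ in $H^6_{X_\kappa}(X_O)=H^4(X_\kappa)$ is $[\Gamma^2_\ffi]$, which is (\dag). \Qed

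\section{Witt classes over global fields}\label{sec:examples}

In this section we verify the hypotheses of theorem \ref{thm:criterion} and prove theorems \ref{thm:main} -- \ref{thm:ff}.

\subsection*{\it Proof of theorem \ref{thm:ff}}
Take $R=\F_q$ and $b=(t,-t)$. For $i\ge1$, let $n=2^i$ and let $D_i$ be the correspondence $\Phi_n$ of \ref{subsec:frob}. Its pull-back along $b$ is defined by the separable polynomial $t^{q^n}+t$. Let $\tau$ be a non-zero root. Then $\tau^{q^n}=-\tau$, so $\tau$ has degree $2^{i+1}$ over $\F_q$. In particular, $\tau\ne\pm1$. Hence $D_i$ is transversal at a place $\pp_i$ above $t=\tau$, and these places lie above distinct places of $k$.

The isogeny $\ffi=\ffi_{\pp_i}$ has odd degree and sends $2P_1$ to $2P_2$. Take $e_1\notin\{0,2P_1\}$, and let $e_2$ be the point of $E_2[2]$ different from $0$, $2P_2$ and $\ffi e_1$. Then $\langle\ffi e_1,e_2\rangle\ne0$, and the pair is detecting by lemma \ref{lem:degenerate}. \Qed
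\vspace{2ex}

Over number fields, transversality comes from supersingular reduction.

\subsection{Proposition}\label{prop:ss}
{\it Let $E$ be an elliptic curve over a number field $k$, with $j(E)\ne0,1728$ and with $E[4]$ rational over $k$. Assume that infinitely many primes $\ell$ have the following properties.
\begin{itemize}
\item[(a)] The curve $\bar E$ has no endomorphism of degree $\ell$.
\item[(b)] The reduction of $E$ at some place $\pp$ of $\bar k$ above $\ell$ has an endomorphism $\phi$ with $\phi^2=-\ell$, and with $\phi(e)\ne e$ for some detecting pair $(e,e)$.
\end{itemize}
Then the hypotheses of theorem \ref{thm:criterion} hold for a point $b$ with $E_1=E_2=E$. In particular, $W^{\geo}(E^6)$ is infinite.}

\subsection*{\it Proof}
By the Weil pairing, $k$ contains $R=\Z[\frac12,\sqrt{-1}]$. After discarding finitely many primes, we can assume that $\ell$ is odd and unramified in $k$, and that the reduction $\tilde E$ at $\pp$ is an elliptic curve with automorphism group $\{\pm1\}$. Fix a point $P\in E(k)$ of order $4$. For infinitely many of our primes, $\phi(P)$ is the same point $P'\in E[4]$. We keep only these primes. Let $b\in T(k)$ classify the pairs $(E,P)$ and $(E,P')$.

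We claim that the Hecke correspondence $D_\ell$ is transversal at $\pp$, with $\ffi_\pp=\phi$. Write $O=O_\pp$. Then $\ell$ is a uniformizer of $O$. The finite $O$-scheme $D_\ell\times_T\Spec O$ classifies endomorphisms of $E$ of degree $\ell$ which send $P$ to $P'$. It is unramified over $O$, by the rigidity of homomorphisms of elliptic curves. Its generic fibre is empty by (a).

The curve $\tilde E$ is supersingular because $\phi^2=-\ell$. So it has only one subgroup scheme of order $\ell$, and its endomorphisms of degree $\ell$ are $\pm\phi$. Only $\phi$ sends $P$ to $P'$. Therefore
$$D_\ell\times_T\Spec O=\Spec O/\ell^m$$
for some $m\ge1$. If $m\ge2$, then $\phi$ lifts to $O/\ell^2$. By rigidity, the lift has square $-\ell$. It acts on the Lie algebra by an element of $O/\ell^2$ with square $-\ell$, and there is no such element. This proves the claim.

Finally, $\phi(e)\ne e$ implies $\langle\phi e,e\rangle\ne0$. \Qed

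\subsection*{\it Proof of theorem \ref{thm:nf}}
In case (a), the curve $E$ has complex multiplication by the ring of integers $\mathfrak o$ of $\Q(\sqrt{-7})$. The prime $2$ splits as $\mathfrak a\bar{\mathfrak a}$ in $\mathfrak o$, so $E$ has good ordinary reduction at $2$ in both cases. The $j$-invariants of $E$ and of all isogenous curves are therefore units above $2$, hence different from $0$ and $1728$. If $\ell\ge5$ is a supersingular prime of $E$, then the Frobenius endomorphism $\phi$ of $E$ over $\F_\ell$ has trace zero, so $\phi^2=-\ell$.

We prove (a). Let $e$ be as in lemma \ref{lem:ordinary}. The subgroup it generates is stable under $\mathfrak o$, so it is $E[\mathfrak a]$ or $E[\bar{\mathfrak a}]$. Let $\ell>7$ be inert in $\mathfrak o$. Then $\ell$ is supersingular by Deuring's theorem, and $\mathfrak o$ has no element of norm $\ell$. A Frobenius element at $\ell$ acts on $\mathfrak o$ by conjugation. Hence $\phi$ exchanges $E[\mathfrak a]$ and $E[\bar{\mathfrak a}]$, and proposition \ref{prop:ss} applies.

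We prove (b). The Galois group is transitive on the three subgroups $C\subset E[2]$ of order $2$. So each $C$ is the kernel of reduction on $E[2]$ at some place $\mathfrak q_C$ above $2$. In particular, $(e,e)$ is detecting for every non-zero $e\in E[2]$. The curves $E/C$ and their $4$-torsion are defined over $k$. By Elkies \cite{Elk}, $E$ has infinitely many supersingular primes. It suffices to show that each such prime $\ell\ge5$ satisfies \ref{prop:ss} (b) for $E$ or for one of the three curves $E/C$.

If $\phi$ acts non-trivially on $E[2]$, we take $E$. Otherwise, $\psi=(\phi-1)/2$ is an endomorphism of the reduction. It has odd trace, so it is not a scalar on $E[2]$. Choose $C$ with $\psi(C)\not\subset C$, and let $E'=E/C$. Then $\phi$ descends to the reduction of $E'$, but $\psi$ does not. So $\phi$ acts non-trivially on $E'[2]$. It fixes the generator $a$ of $E[2]/C$, and hence moves the other two points of order $2$.

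At $\mathfrak q_C$, the isogeny $E\to E'$ reduces to a purely inseparable one, so $a$ does not reduce to zero. Thus the point of $E'[2]$ given by lemma \ref{lem:ordinary} at $\mathfrak q_C$ is different from $a$, and $\phi$ moves it. \Qed

\subsection*{\it Proof of theorem \ref{thm:main}}
The field $k$ contains $k_0=\Q$ or $k_0=\F_p(t)$ with $p$ odd. Theorem \ref{thm:nf} (a), respectively theorem \ref{thm:ff} with $q=p^2$, gives an example over a finite Galois extension of $k_0$. Now apply lemma \ref{lem:fields} (b) and then (a). \Qed

\section{Unramified cohomology}\label{sec:unram}

In this section we turn the classes of \S\ref{sec:construction} into elements of $H^4_{\rm nr}(Y,\Z/2)=H^0(Y,\HH^4)$. We use the following theorem of Orlov, Vishik and Voevodsky \cite{OVV}. If $L$ is a field of characteristic zero and $Q$ is the Pfister quadric of a symbol $s\in H^n(L)$, then the kernel of $H^n(L)\to H^n(L(Q))$ is $\{0,s\}$.

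\subsection*{\it Proof of theorem \ref{thm:unram}}
Let $E$ and $k$ be as in theorem \ref{thm:nf} (a), and let $X=E_k^4$. Let $q_r:X\to X$ replace the $r$-th coordinate by zero, and put $\Pi=\prod_{r=1}^4(1-q_r^*)$. This operator commutes with $\cl$ and with residues at places of good reduction, and $\lambda_e\circ\Pi=\lambda_e$. Let $x_i$ be the classes from the proof of theorem \ref{thm:criterion}. By (\dag) and lemma \ref{lem:BE}, the classes $\Pi x_i$ have pairwise different images in $H^2(\bar X,\HH^3)$. Let $M$ be the group of those elements of $\Pi H^2(X,\HH^3)$ whose image in the finite group $H^5(\bar X)$ is zero. Then $M$ has infinite image in $H^2(\bar X,\HH^3)$.

Since $E[2]$ is rational over $k$, the $H^*(k)$-module $H^*(E_k)$ has a basis $1,\chi,\chi',[0]$, where $\chi$ and $\chi'$ have degree $1$ and vanish at the origin. The external products of these classes form a basis of $H^*(X)$. The operator $\Pi$ kills the products with a factor $1$ and fixes the others. The products with a factor $[0]$ vanish on $X^\circ=(E_k-\{0\})^4$. So, for $x\in M$, the restriction of $\cl(x)$ to $X^\circ$ is an $H^1(k)$-linear combination of the sixteen products $s_1,\dots,s_{16}$ whose factors are all $\chi$ or $\chi'$.

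Each $s_m$ restricts to a symbol over $k(X)$. Let $Y\to X^\circ$ be a smooth affine $k$-variety whose function field is that of the product of the sixteen Pfister quadrics. It is geometrically integral. After shrinking $Y$, all $s_m$ vanish in $H^4(Y)$. Then $\cl(x)$ vanishes on $Y$ for all $x\in M$. By (\ref{eqn:BO}), the pull-back of $M$ to $Y$ lies in $d_2H^0(Y,\HH^4)$. It therefore suffices to show that $M$ has infinite image in $H^2(\bar Y,\HH^3)$.

By (\ref{eqn:BO}), the image of an element of $M$ in $H^2(\bar X,\HH^3)$ is $d_2\eta$ for some $\eta\in H^0(\bar X,\HH^4)\subset H^4(\bar k(X))$. If it vanishes on $\bar Y$, then the pull-back of $\eta$ comes from the finite group $H^4(\bar Y)$. The kernel of $H^4(\bar k(X))\to H^4(\bar k(Y))$ has order at most $2^{16}$, by the theorem quoted above. This leaves finitely many possibilities for $\eta$. So pull-back to $\bar Y$ has finite kernel on the infinite image of $M$. \Qed

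\end{document}
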